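\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\bt}{\hat{0}}
\newcommand{\tp}{\hat{1}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hg}{\hat{g}}
\newcommand{\og}{g^{\circ}}

\title{A short proof of the non-Eulerian\\ Dehn--Sommerville relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sawaske and Xue expressed the asymmetry of the toric $h$-vector of a
$j$-singular poset through the errors of its M\"obius function. We give a
self-contained proof of their formula that consists of one M\"obius inversion
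and a degree bound. It needs fewer hypotheses than the original: only intervals
that start at the bottom element are required to be Eulerian, and the rank need
not be large compared with $j$. We also prove their relations for $h$-vectors
and flag $h$-vectors, each by a single exchange of summation.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main toric theorem of Sawaske and Xue
\cite[Theorem 6.14]{SX}, together with short proofs of their other four
theorems of Dehn--Sommerville type.

Klee \cite{Klee} computed the differences $h_{d-k}-h_k$ for semi-Eulerian
simplicial complexes, and Bayer and Billera \cite{BB} found the flag relations
in the Eulerian case. Sawaske and Xue extended these results to all pure
complexes and all balanced complexes, with correction terms given by Euler
characteristics of links. For ordinary $h$-vectors, an equivalent identity
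appears in earlier work of Maeda, Masuda, and Panov \cite[Theorem 9.1]{MMP}.
Ceballos and M\"uhle \cite{CM} later gave uniform proofs in the simplicial and
balanced settings, based on two evaluations of the $h$-polynomial.

The toric $h$-vector is harder to handle, because its recursive definition
involves a truncation. Its symmetry for Eulerian posets is due to Stanley
\cite[Theorem 2.4]{St87}, and the semi-Eulerian case is due to Swartz
\cite[Theorem 3.15]{Sw}. Sawaske and Xue treated $j$-Sing posets, that is,
graded posets of rank $d+1$ whose intervals of length at most $d-j$ are
Eulerian (see also Ehrenborg \cite{Eh}). Their paper culminates in a closed
formula for $\hh_{d-k}-\hh_k$ when $d>2j$ and $k>(d+j)/2$. They deduce it from
a recursive formula by induction on $j$, using the Chu--Vandermonde identity,
auxiliary linear relations among the errors, and a case distinction by parity.
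Toric vectors are not treated in \cite{CM}, and we know of no other proof.

The results proved here are listed below; the notation is explained in
Section~\ref{sec:prelim}.
\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, is the closed formula
\[
\hh_{d-k}(P)-\hh_k(P)=(-1)^k\sum_{t<\tp}e(t,\tp)\,C([\bt,t],d,k)
\]
for every graded poset $P$ of rank $d+1$ whose proper lower intervals of rank
at most $2(d-k)$ are Eulerian. This covers all $j$-Sing posets for
$k\ge(d+j)/2$, and so it contains \cite[Theorem 6.14]{SX}.
\item The recursive formula for $j$-Sing posets and the formula for isolated
singularities \cite[Theorems 6.9 and 5.6]{SX} come out of the same
computation, see Corollaries~\ref{cor:recursive} and~\ref{cor:isolated}.
\item The simplicial and flag relations \cite[Theorems 3.1 and 4.1]{SX} take
one displayed equation each, see Theorems~\ref{thm:simplicial}
and~\ref{thm:flag}.
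\end{itemize}

The M\"obius inversion that we use is Stanley's \cite[Section 3.16]{EC1}, and
it is also the starting point in \cite{Sw} and \cite{SX}. The new step is to
write its outcome so that an element of rank $n$ contributes a polynomial of
degree at most $d-n/2$. The non-Eulerian lower intervals are then too long to
affect the coefficient of $x^k$, and there is nothing left to cancel.

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:simplicial}
and~\ref{sec:flag} deal with simplicial complexes. Section~\ref{sec:toric},
which is independent of those two, proves the main theorem from the
definitions alone. Section~\ref{sec:middle} derives the remaining toric
formulas.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{SX}. All complexes and posets are finite.

\subsection{Simplicial complexes and flag vectors}

Let $\Delta$ be a simplicial complex of dimension $d-1$; the empty set counts
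as a face. Its reduced Euler characteristic is
$\tilde\chi(\Delta)=-\sum_{F\in\Delta}(-1)^{|F|}$. The \textbf{link} of a face
$F$ is $\lk_\Delta F=\{G\setminus F: F\subseteq G\in\Delta\}$, and the
\textbf{error} of $F$ is
\begin{equation}\label{eq:eps}
\varepsilon_\Delta(F):=\tilde\chi(\lk_\Delta F)-(-1)^{d-1-|F|}
=(-1)^{d-|F|}-\sum_{G\in\Delta:\,G\supseteq F}(-1)^{|G|-|F|}.
\end{equation}
The \textbf{$h$-vector} is defined by either of the equivalent equations
\begin{equation}\label{eq:h}
\sum_{k=0}^d h_{d-k}(\Delta)x^k=\sum_{F\in\Delta}(x-1)^{d-|F|},\qquad
\sum_{k=0}^d h_k(\Delta)x^k=\sum_{F\in\Delta}x^{|F|}(1-x)^{d-|F|}.
\end{equation}

The complex is \textbf{balanced} if it comes with a map $\kappa$ from its
vertices to $[d]=\{1,\dots,d\}$ that is injective on every face. For
$S\subseteq[d]$ put $S^c=[d]\setminus S$ and
$\Delta_S=\{F\in\Delta:\kappa(F)\subseteq S\}$. The \textbf{flag $h$-numbers}
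are
\begin{equation}\label{eq:flagh}
h_S(\Delta)=\sum_{F\in\Delta_S}(-1)^{|S|-|F|}.
\end{equation}

\subsection{Graded posets}

A graded poset $P$ has a bottom element $\bt$, a top element $\tp$, a rank
function $\rho$, and a M\"obius function $\mu$. The defining recursion of
$\mu$ gives
\begin{equation}\label{eq:mu}
\sum_{t:\,s\le t<\tp}\mu(t,\tp)=-1\qquad\text{for every }s<\tp.
\end{equation}
The \textbf{error} of an interval $[s,t]$ is
$e(s,t):=\mu(s,t)-(-1)^{\rho(t)-\rho(s)}$, and a poset is \textbf{Eulerian} if
all of its intervals have error zero.

Let $\rho(P)=d+1$ and $-1\le j\le d$. Then $P$ is \textbf{$j$-Sing} if all of
its intervals of length at most $d-j$ are Eulerian. (This is the recursive
definition of \cite{SX} written out, as in their Remark 6.2.) The cases $j=-1$
and $j=0$ are the Eulerian and the semi-Eulerian posets. In a $j$-Sing poset,
\begin{equation}\label{eq:sing}
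[\bt,t]\text{ is Eulerian if }\rho(t)\le d-j,
\qquad e(t,\tp)=0\text{ if }\rho(t)>j.
\end{equation}

\subsection{Toric vectors}

For $t\in P$ we always write $T=[\bt,t]$. The one-element poset has $\hg=1$.
If $\rho(P)=d+1\ge1$, the \textbf{toric $h$-polynomial} of $P$ is
\begin{equation}\label{eq:toric}
\hh(P,x)=\sum_{i=0}^d\hh_i(P)\,x^{d-i}
:=\sum_{t<\tp}\hg(T,x)\,(x-1)^{d-\rho(t)},
\end{equation}
and the \textbf{toric $g$-polynomial} $\hg(P,x)$ is the sum of the terms of
$(1-x)\hh(P,x)$ of degree less than $\rho(P)/2$. We set $\hh_i(P)=0$ for $i<0$
and for $i>d$. The asymmetry of the toric $h$-vector is recorded by
\[
A_k(P):=\hh_{d-k}(P)-\hh_k(P),\qquad
A(P,x):=\sum_kA_k(P)x^k=\hh(P,x)-x^d\,\hh(P,1/x).
\]
Finally, if $t<\tp$ and $\hg(T,x)=\sum_lc_lx^l$, put
\[
C(T,d,k):=\sum_l(-1)^lc_l\binom{d-\rho(t)}{k-l}.
\]
Equivalently,
\begin{equation}\label{eq:C}
\sum_k(-1)^kC(T,d,k)\,x^k=(1-x)^{d-\rho(t)}\,\hg(T,x).
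\end{equation}

\section{Simplicial Dehn--Sommerville relations}\label{sec:simplicial}

The proofs in this section and the next count pairs of faces $F\subseteq G$ in
two ways. This idea is classical and underlies the proofs in
\cite{Klee,MMP,CM} as well as the first proof in \cite{SX}. The only economy
here is to weight the errors so that the $h$-numbers appear at once, with no
intermediate identity for $f$-numbers and no change of basis. As observed in
\cite{CM}, purity is not needed.

\begin{theorem}[{\cite[Theorem 3.1]{SX}}]\label{thm:simplicial}
If $\Delta$ is a simplicial complex of dimension $d-1$ and $0\le k\le d$, then
\[
h_{d-k}(\Delta)-h_k(\Delta)
=(-1)^k\sum_{F\in\Delta}\binom{d-|F|}{k}\varepsilon_\Delta(F).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:eps},
\[
\sum_{F\in\Delta}\varepsilon_\Delta(F)(1-x)^{d-|F|}
=\sum_{F\in\Delta}(x-1)^{d-|F|}
-\sum_{G\in\Delta}(1-x)^{d-|G|}\sum_{F\subseteq G}(x-1)^{|G|-|F|}.
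\]
The innermost sum is $x^{|G|}$. Now compare the coefficients of $x^k$, using
\eqref{eq:h}.
\end{proof}

\begin{remark}
If all proper lower intervals of $P$ are Boolean, then
$\mu(s,\tp)=-\sum_{s\le t<\tp}(-1)^{\rho(t)-\rho(s)}$ for $s<\tp$. So
$e(s,\tp)$ is given by the right-hand side of \eqref{eq:eps}, with ranks in
place of cardinalities, and the same computation proves the version for
simplicial posets \cite[Corollary 3.6]{SX}.
\end{remark}

\section{Flag Dehn--Sommerville relations}\label{sec:flag}

For balanced complexes no polynomials are needed. A similar sieve is used for
Eulerian posets in \cite[Section 3.16]{EC1}.

\begin{theorem}[{\cite[Theorem 4.1]{SX}}]\label{thm:flag}
If $\Delta$ is a balanced complex of dimension $d-1$ and $S\subseteq[d]$, then
\[
h_S(\Delta)-h_{S^c}(\Delta)
=(-1)^{d-|S|}\sum_{F\in\Delta_S}\varepsilon_\Delta(F).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:eps},
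\[
\sum_{F\in\Delta_S}\varepsilon_\Delta(F)
=\sum_{F\in\Delta_S}(-1)^{d-|F|}
-\sum_{G\in\Delta}(-1)^{|G|}\sum_{F\subseteq G\cap\kappa^{-1}(S)}(-1)^{|F|}.
\]
The innermost sum is $1$ if $G\in\Delta_{S^c}$ and $0$ otherwise. By
\eqref{eq:flagh}, the right-hand side is therefore
$(-1)^{d-|S|}\bigl(h_S(\Delta)-h_{S^c}(\Delta)\bigr)$.
\end{proof}

\section{Toric Dehn--Sommerville relations}\label{sec:toric}

We now come to the main theorem. Its second part, restricted to $d>2j$ and
$k>(d+j)/2$, is \cite[Theorem 6.14]{SX}.

\begin{theorem}\label{thm:main}
Let $P$ be a graded poset of rank $d+1\ge1$, and let $k\ge0$.
\begin{enumerate}
\item[(1)] If $T=[\bt,t]$ is Eulerian for every $t<\tp$ with
$\rho(t)\le2(d-k)$, then
\begin{equation}\label{eq:main}
A_k(P)=(-1)^k\sum_{t<\tp}e(t,\tp)\,C(T,d,k).
\end{equation}
\item[(2)] In particular, if $P$ is $j$-Sing and $k\ge(d+j)/2$, then
\[
A_k(P)=(-1)^k\sum_{\rho(t)\le j}e(t,\tp)\,C(T,d,k).
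\]
\end{enumerate}
\end{theorem}

The polynomial $\hg$ is formed from consecutive differences at one end of the
toric $h$-vector. We compare it with the polynomial $\og$ formed at the other
end. If $T$ has rank $n\ge1$ and $\hh_i=\hh_i(T)$, the two are
\begin{equation}\label{eq:two}
\hg(T,x)=\sum_{0\le i<n/2}(\hh_{n-1-i}-\hh_{n-i})\,x^i,\qquad
\og(T,x):=\sum_{0\le i\le n/2}(\hh_i-\hh_{i-1})\,x^i.
\end{equation}
For $n=0$ put $\og(T,x)=1$. Both polynomials have degree at most $n/2$.

\begin{lemma}\label{lem:sym}
If $T$ has rank $n\ge1$ and $A(T,x)=0$, then $\og(T,x)=\hg(T,x)$.
\end{lemma}

\begin{proof}
We have $\hh_i=\hh_{n-1-i}$ for all $i$. So the sums in \eqref{eq:two} agree
term by term for $i<n/2$, and for even $n$ the extra coefficient
$\hh_{n/2}-\hh_{n/2-1}$ is zero.
\end{proof}

\begin{lemma}\label{lem:inv}
Every graded poset $P$ of rank $d+1\ge1$ satisfies
\begin{equation}\label{eq:key}
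\begin{split}
A(P,x)={}&\sum_{t<\tp}e(t,\tp)\,(1-x)^{d-\rho(t)}\,\hg(T,x)\\
&+\sum_{t<\tp}\mu(t,\tp)\,(1-x)^{d-\rho(t)}\bigl(\og(T,x)-\hg(T,x)\bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ have rank $n\ge1$. Adding $\hg(T,x)$ to
$(x-1)\hh(T,x)=\sum_{i=0}^n(\hh_i-\hh_{i-1})x^{n-i}$ cancels the terms of
degree less than $n/2$ and leaves $x^n\og(T,1/x)$. By \eqref{eq:toric} applied
to $T$, this says that
\[
x^{\rho(t)}\og(T,1/x)=\sum_{s\le t}\hg([\bt,s],x)\,(x-1)^{\rho(t)-\rho(s)},
\]
which also holds for $t=\bt$. Multiply by $\mu(t,\tp)(x-1)^{d-\rho(t)}$ and sum
over $t<\tp$. By \eqref{eq:mu},
\[
\sum_{t<\tp}\mu(t,\tp)(x-1)^{d-\rho(t)}x^{\rho(t)}\og(T,1/x)
=-\sum_{s<\tp}\hg([\bt,s],x)(x-1)^{d-\rho(s)}=-\hh(P,x).
\]
Replacing $x$ by $1/x$ and multiplying by $x^d$ gives
\[
-x^d\,\hh(P,1/x)=\sum_{t<\tp}\mu(t,\tp)\,(1-x)^{d-\rho(t)}\,\og(T,x).
\]
Since $e(t,\tp)-\mu(t,\tp)=(-1)^{d-\rho(t)}$, the definition \eqref{eq:toric}
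reads
\[
\hh(P,x)=\sum_{t<\tp}\bigl(e(t,\tp)-\mu(t,\tp)\bigr)(1-x)^{d-\rho(t)}\,\hg(T,x).
\]
The sum of the last two equations is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, every Eulerian poset has $\og=\hg$. This is clear in rank $0$. In
positive rank, the first sum in \eqref{eq:key} vanishes because all errors are
zero, and the second vanishes by induction on the rank. Hence $A=0$, which is
Stanley's theorem, and Lemma~\ref{lem:sym} applies.

Now let $P$ be as in (1), and take the coefficient of $x^k$ in \eqref{eq:key}.
By \eqref{eq:C}, the first sum gives the right-hand side of \eqref{eq:main}.
No term of the second sum contributes:
\begin{itemize}
\item if $\rho(t)\le2(d-k)$, then $T$ is Eulerian and the term is zero;
\item if $\rho(t)>2(d-k)$, then the term has degree at most
$d-\rho(t)+\rho(t)/2<k$.
\end{itemize}
This proves (1). In (2) we have $2(d-k)\le d-j$, so the claim follows from (1)
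and \eqref{eq:sing}.
\end{proof}

\begin{remark}
In \cite{SX} the constant term $c_0$ in the definition of $C(T,d,k)$ is written
as $1$. This agrees with our notation. Under their hypotheses
$\rho(t)\le j<d-j$, so $T$ is Eulerian, and for $t\ne\bt$ we get
$c_0=\hh_{\rho(t)-1}(T)=\hh_0(T)=1$. The last equality holds because only the
bottom element contributes to the leading coefficient in \eqref{eq:toric}.
\end{remark}

\begin{example}
If all proper lower intervals of $P$ are Eulerian, then \eqref{eq:main} holds
for every $k$. For a semi-Eulerian poset only $t=\bt$ contributes, and we
obtain Swartz's formula $A_k(P)=(-1)^k\binom dk e(\bt,\tp)$. For the face
lattice of a pure complex $\Delta$, every $\hg(T,x)$ with $t<\tp$ equals $1$
and $e(F,\tp)=\varepsilon_\Delta(F)$, so we obtain the pure case of
Theorem~\ref{thm:simplicial}. Thus Theorems 3.1 and 6.14 of \cite{SX} are
special cases of one statement.
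\end{example}

\begin{example}\label{ex:sharp}
The bound $2(d-k)$ in Theorem~\ref{thm:main} cannot be lowered in general. Let
$P$ be the dual of the face lattice of the suspension of a triangulated
$2$-torus, so that $d=4$. The torus has $\tilde\chi=-1$ and its suspension has
$\tilde\chi=1$. Hence the only nonzero errors are $e(\bt,\tp)=2$ and
$e(\bt,t)=-2$ for the two elements $t$ of rank $4$ given by the suspension
points. In particular, $P$ is $1$-Sing. For $k=2$, all lower intervals of rank
at most $2(d-k)-1=3$ are Eulerian, yet the left-hand side of \eqref{eq:main} is
$0$ and the right-hand side is $2\binom42=12$.
\end{example}

\section{The remaining toric relations}\label{sec:middle}

\subsection{$j$-Sing posets}

Reversing the order of the coefficients in \eqref{eq:key} gives the recursive
formula of Sawaske and Xue.

\begin{corollary}[{\cite[Theorem 6.9]{SX}}]\label{cor:recursive}
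If $P$ is a $j$-Sing poset of rank $d+1$, then
\begin{align*}
A(P,x)={}&-\sum_{\rho(t)\le j}
e(t,\tp)\,(x-1)^{d-\rho(t)}x^{\rho(t)}\,\hg(T,1/x)\\
&-\sum_{d-j<\rho(t)\le d}\mu(t,\tp)\,(x-1)^{d-\rho(t)}
\sideset{}{^*}\sum_{\rho(t)/2\le k\le\rho(t)}
\bigl(A_{k-1}(T)-A_k(T)\bigr)x^k,
\end{align*}
where the star indicates that the term $k=\rho(t)/2$, if present, is halved.
\end{corollary}

\begin{proof}
By \eqref{eq:sing}, the first sum in \eqref{eq:key} may be restricted to
$\rho(t)\le j$ and the second to $\rho(t)>d-j$. Substitute \eqref{eq:key} into
the right-hand side of $A(P,x)=-x^dA(P,1/x)$. It remains to identify
$x^n\bigl(\og(T,1/x)-\hg(T,1/x)\bigr)$, where $n=\rho(t)$, with the starred
sum. By \eqref{eq:two}, its coefficient of $x^k$ for $k>n/2$ is
\[
(\hh_{n-k}-\hh_{n-k-1})-(\hh_{k-1}-\hh_k)=A_{k-1}(T)-A_k(T).
\]
For $k=n/2$ only the first bracket occurs. The two brackets are then negatives
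of each other, so we get half of the displayed value. There are no terms with
$k<n/2$.
\end{proof}

\begin{remark}
This shows where the saving comes from. In \cite{SX} the closed formula is
extracted from the high coefficients in Corollary~\ref{cor:recursive}. The
non-Eulerian lower intervals do contribute to those, and most of the work goes
into evaluating and cancelling their contributions. They do not contribute to
the low coefficients, which carry the same information because
$A_{d-k}(P)=-A_k(P)$. Our proof in effect reads the low coefficients. Whether
the relation between the two ends could be exploited further was asked in
\cite[Remark 6.13]{SX}.
\end{remark}

\subsection{Isolated singularities}

\begin{corollary}[{\cite[Theorem 5.6]{SX}}]\label{cor:isolated}
If $P$ is a $1$-Sing poset of rank $d+1$ and $d/2<k\le d$, then
\[
A_k(P)=(-1)^{d-k+1}\Biggl[
\binom dk\Bigl(e(\bt,\tp)+\sum_{\rho(t)=d}e(\bt,t)\Bigr)
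+\binom{d-1}{k-1}\sum_{\rho(s)=1}e(s,\tp)\Biggr].
\]
\end{corollary}

\begin{proof}
If $\rho(t)=d$, then $\mu(t,\tp)=-1$ and $T$ is $0$-Sing, so
Corollary~\ref{cor:recursive} gives $A(T,x)=-e(\bt,t)(x-1)^{d-1}$. The number
$A_{k-1}(T)-A_k(T)$ is the coefficient of $x^k$ in $(x-1)A(T,x)$. Since $\hg=1$
in ranks $0$ and $1$, Corollary~\ref{cor:recursive} for $P$ shows that $A_k(P)$
is the coefficient of $x^k$ in
\[
-(x-1)^d\Bigl(e(\bt,\tp)+\sum_{\rho(t)=d}e(\bt,t)\Bigr)
-x(x-1)^{d-1}\sum_{\rho(s)=1}e(s,\tp).\qedhere
\]
\end{proof}

\subsection{An open problem}

For a $j$-Sing poset and $d/2\le k<(d+j)/2$, the second sum in \eqref{eq:key}
can contribute to $A_k(P)$, as Example~\ref{ex:sharp} shows. In this range
Lemma~\ref{lem:inv} determines $A_k(P)$ only recursively. The problem raised in
\cite{SX} of finding a simple closed formula for these coefficients is not
settled here.

\end{document}
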